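\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\id}{\openone}

\begin{document}

\title{Device-Independent Entanglement Detection for All Pure States with a Size-Independent Number of Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell nonlocality certifies entanglement without any trust in the measurement devices. For large systems, however, the known efficient tests cover only special families of states or typical states. We introduce a test that covers every pure state of $N$ qubits. If the state has geometric entanglement $E$, the test needs $O(1/E)$ copies and tolerates arbitrary preparation errors up to an infidelity proportional to $E$, with constants independent of $N$. Both scalings are optimal, even among tests with trusted collective measurements. Each qubit is measured at most once, in a basis that may depend on earlier outcomes, and no auxiliary entanglement is used. The main ingredient is a Bell inequality that compares the first and the second click in a sequence of detectors, and thereby adds up the entanglement of arbitrarily many weakly entangled particles. The settings can be computed efficiently for matrix product states, and the scalings hold in any fixed local dimension.
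\end{abstract}

\maketitle

\section{Introduction}

An experiment that prepares an entangled state of many particles should come with a way of confirming the entanglement. A Bell test does so in a device-independent manner, that is, without a model of the measurement apparatus~\cite{brunner}. The question addressed here is how the cost of such a test must grow with the number $N$ of particles.

Baccari, Cavalcanti, Wittek and Ac\'in proposed a method of polynomial cost~\cite{baccari}. They relaxed the set of local correlations to a semidefinite program involving $O(N^4)$ correlators, and used it to detect $W$, GHZ and graph states, reaching $29$ qubits. Other scalable methods followed, based on permutation symmetry~\cite{fadel,muller} or on inverse Ising problems~\cite{frerot}, as did robust tests for graph and GHZ states~\cite{graph,ghz}. None of them is guaranteed to detect a given entangled state. Even when detection succeeds, the robustness may decay with $N$, as it does for the $W$ state in Ref.~\cite{baccari}.

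A second line of work aims at generality. Every entangled pure state violates a Bell inequality~\cite{gisin,pr,yu}. Its genuine multipartite entanglement, when present, can be certified~\cite{zwerger}, and the state can even be self-tested~\cite{balanzo,han}. These results give no bound on the number of copies that is efficient for all states. Liu \emph{et al.} obtained a polynomial bound for almost all qubit states, using $N$ additional parties and $2N-1$ auxiliary Bell pairs~\cite{liu}.

More is known for trusted devices. A constant number of copies then suffices for almost all states~\cite{du,cls,caobai}. For arbitrary states, the best guarantee with single-qubit measurements that we know of follows from the adaptive certification protocol of Gupta, He and O'Donnell~\cite{gho}. For a state with geometric entanglement $E$, it detects the entanglement with $O(N/E)$ copies and tolerates an infidelity $E/2N$.

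Here we remove both the factor $N$ and the trust in the devices. We construct, for every pure state of $N$ qubits, a Bell test that uses $O(1/E)$ copies and tolerates an infidelity proportional to $E$. No test of any kind improves on this by more than a constant factor. The result is thus a quantitative form of Gisin's theorem that is uniform in the number of parties. Unlike the method of Ref.~\cite{baccari}, the test needs a description of the target state and classical feed-forward of the settings. Without feed-forward, however, some states require exponentially many copies~\cite{gho}.

Section~\ref{sec:notation} fixes the scenario. Section~\ref{sec:method} presents the test and a simple example. Section~\ref{sec:eff} gives its cost and compares it with other techniques, Section~\ref{sec:app} applies it to several classes of states, and Section~\ref{sec:disc} discusses its limitations. The proofs are in the appendices.

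\section{Notation and Definitions}\label{sec:notation}

A source distributes a state to $N$ boxes that cannot communicate with each other. In each round a verifier queries the boxes in the order $1,\dots,N$, each at most once. The input $x_j$ of box $j$ may depend on the verifier's private randomness and on the earlier outcomes $a_1,\dots,a_{j-1}$. At the end of the round the verifier computes a score $s$. Its mean $\av{s}$ is a linear function of the usual distribution $p(a_1,\dots,a_N|x_1,\dots,x_N)$.

Correlations are \emph{local} if they are a mixture of deterministic strategies, in which each $a_j$ is a function of $x_j$. The function is arbitrary, so a box may exploit anything its input reveals about earlier outcomes. Fully separable states give local correlations for any dimension and any measurements. We call the procedure a \emph{Bell test} if $\av{s}\le0$ for all local correlations. It has \emph{strength} $\gamma$ on a state $\psi$ if, with suitable single-site projective measurements,
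\begin{equation}\label{strength}
|s|\le4,\qquad \av{s}_\psi\ge\gamma,\qquad \av{s^2}_\psi\le20\,\av{s}_\psi .
\end{equation}
The last condition is what makes the number of copies scale as $1/\gamma$ rather than $1/\gamma^2$.

The geometric entanglement~\cite{wei} is
\begin{equation}
E(\psi)=1-\max_{\pi\ \mathrm{product}}|\av{\pi|\psi}|^2 .
\end{equation}
Equivalently, $\sqrt{E}$ is the trace distance from $\psi$ to the nearest pure product state.

We also need a related quantity that involves no optimization. Given a state $\phi$ of $N$ qubits, set $\phi_1=\phi$ and take successive Schmidt decompositions
\begin{equation}\label{chain}
\ket{\phi_j}=\sqrt{1-\epsilon_j}\,\ket{0}_j\ket{\phi_{j+1}}+\sqrt{\epsilon_j}\,\ket{1}_j\ket{\chi_j},\qquad 0\le\epsilon_j\le\tfrac12 .
\end{equation}
Here $\phi_{j+1}$ and $\chi_j$ are orthonormal states of qubits $j+1,\dots,N$. For the last qubit, $\epsilon_N=0$ and $\ket{\phi_N}=\ket0_N$. Equation~\eqref{chain} defines the basis $\ket0,\ket1$ of each qubit, with any ambiguity resolved in a fixed way. We put $\mu(\phi)=\sum_j\epsilon_j$. Appendix~\ref{app:details} shows that
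\begin{equation}\label{muE}
\tfrac12\big(1-e^{-2\mu}\big)\le E\le\mu .
\end{equation}

Finally, we use a theorem of Walgate, Short, Hardy and Vedral~\cite{walgate}: two orthogonal pure states of several parties can be distinguished with certainty by measuring the parties one after another, each in a basis that depends on the earlier outcomes. We call such a measurement a \emph{check}. We write $S_j$ for the check on qubits $j+1,\dots,N$ that distinguishes the two states $\chi_j\pm\phi_{j+1}$. It is a $\pm1$-valued observable with
\begin{equation}\label{check}
S_j\big(\ket{\chi_j}+y\ket{\phi_{j+1}}\big)=y\big(\ket{\chi_j}+y\ket{\phi_{j+1}}\big),\qquad y=\pm1 .
\end{equation}
By convention $S_N=1$.

\section{Method}\label{sec:method}

The construction has three steps.
\begin{enumerate}
\item If the first qubit is appreciably entangled with the others, a standard two-party inequality reveals it, because checks let the others act as one party.
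\item If $\mu$ is small, a new inequality is violated by an amount proportional to the whole sum $\mu$, however small its individual terms are.
\item In every other case, the first qubit can be measured while changing the entanglement only slightly. Repeating this leads to one of the first two cases before the entanglement is lost.
\end{enumerate}
Step 1 alone gives a violation of order $1/N$ when the entanglement is spread thinly over all the qubits. Steps 2 and 3 remove this factor.

\subsection*{The two-party test}

Write $\epsilon=\epsilon_1$. Box 1 receives a uniformly random sign $y$. It \emph{clicks} if it finds its qubit in the state $\cos\theta\ket1+y\sin\theta\ket0$, where $\tan2\theta=2\sqrt{\epsilon(1-\epsilon)}$ and $0\le\theta<\pi/4$. Otherwise it is \emph{silent}.

With probability $1/3$, the other boxes perform the check that distinguishes $\chi_1$ from $\phi_2$. If they find $\chi_1$, the score is $+4$ for a click and $-4$ for silence. With probability $2/3$ they measure $S_1$ instead. The score is then $-4$ in the case of a \emph{mismatch}, meaning a click together with $S_1\ne y$. All other events score zero. Thus $\av s=4J/3$, where
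\begin{equation}\label{CH}
J=P(\text{click},\chi_1)-P(\text{silent},\chi_1)-2P(\text{mismatch})\le0
\end{equation}
for local correlations, and each probability is conditioned on the choice of check. This is the Clauser--Horne inequality~\cite{ch}. The quantum value is the one familiar from two qubits~\cite{gisin},
\begin{equation}\label{CHq}
J_\phi=\tfrac12\Big(\sqrt{1+4\epsilon(1-\epsilon)}-1\Big).
\end{equation}

\subsection*{The two-click test}

To \emph{probe} box $j$, the verifier sends it a fresh uniformly random sign $y_j$. The box clicks if it finds its qubit in the state
\begin{equation}
\ket{\kappa_j^{y_j}}=\sqrt{1-\epsilon_j}\,\ket1+y_j\sqrt{\epsilon_j}\,\ket0 ,
\end{equation}
and is silent otherwise. Slightly tilted detectors of this kind appear in the tests of Hardy and Eberhard~\cite{hardy} and in displaced photon counting~\cite{bw}.

The verifier privately chooses $r=1$ with probability $2/3$ and $r=2$ with probability $1/3$. The boxes are probed in order until the $r$th click. If this click occurs at box $j$, the remaining boxes measure $S_j$. The round is a \emph{match} if the result equals $y_j$, and a \emph{mismatch} otherwise. Note that the settings used for $S_j$ do not depend on any of the signs.

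A mismatch scores $-4$ if $r=1$ and $+3$ if $r=2$. A match scores $-1$ if $r=2$. All other events, including rounds with fewer than $r$ clicks, score zero. Let $P_r^{=}$ and $P_r^{\ne}$ be the probabilities of a match and a mismatch given $r$. Then $\av s=\mathcal I/3$, where
\begin{equation}\label{ineq}
\mathcal I=3P_2^{\ne}-P_2^{=}-8P_1^{\ne}\le0 .
\end{equation}
Appendix~\ref{app:ineq} proves this bound for all local correlations and all $N$. It also proves that
\begin{equation}\label{ineqq}
\mathcal I_\phi\ge\mu(\phi)/2\qquad\text{whenever}\quad\mu(\phi)\le1/64 .
\end{equation}

The idea is as follows. By Eq.~\eqref{chain},
\begin{equation}\label{steer}
\av{\kappa_j^{y}|\phi_j}=\sqrt{\epsilon_j(1-\epsilon_j)}\,\big(\ket{\chi_j}+y\ket{\phi_{j+1}}\big),
\end{equation}
so the sign behind a first click can be recovered from the later qubits. The state $\chi_j$ is almost orthogonal to $\ket{0\cdots0}$, and so it produces a second click. This click hardly depends on the tilt, and its sign is guessed wrongly about half of the time.

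A local model cannot do both things. If the sign behind a click is always recovered, the box must click for one sign only. It is then silent in half of the rounds, and in those rounds the would-be second click becomes the first. The sign of that click must therefore be recoverable too.

\subsection*{The complete test}

The verifier keeps track of the state $\phi$ that the unmeasured qubits would have for an ideal source, relabelling them from 1. Starting from the target, $\phi=\psi$, it applies the first of the following rules that fits.
\begin{enumerate}
\item[(a)] If $\mu(\phi)\le1/64$, run the two-click test for $\phi$ and stop.
\item[(b)] If $\epsilon_1\ge10^{-3}$, run the two-party test for $\phi$ and stop.
\item[(c)] Otherwise, have the first box measure in the basis $(\ket0\pm\ket1)/\sqrt2$. According to the outcome, replace $\phi$ by $\sqrt{1-\epsilon_1}\,\phi_2\pm\sqrt{\epsilon_1}\,\chi_1$, and repeat.
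\end{enumerate}
Conditioning a Bell test on the outcomes of other parties goes back to Popescu and Rohrlich~\cite{pr}. Here no outcome is discarded, and the stopping rule guarantees that enough entanglement is left. Our main result, proved in Appendix~\ref{app:details}, is the following.

\medskip\noindent\textbf{Result 1.} \emph{For every $N$ and every pure state $\psi$ of $N$ qubits, this procedure is a Bell test of strength}
\begin{equation}\label{gamma}
\gamma=\min\Big\{\frac{E(\psi)}{6},\frac1{800}\Big\}\ \ge\ \frac{E(\psi)}{800}.
\end{equation}

Appendix~\ref{app:qudit} extends the result to local dimension $d$, with strength $E(\psi)/\mathrm{poly}(d)$, again independently of $N$.

\subsection*{Simple example}

Apply the two-click test to $\sqrt{1-\epsilon}\ket{00}+\sqrt\epsilon\ket{11}$. Here $S_1=\sigma_x$, and probing box 2 amounts to measuring $\sigma_z$. A click at box 1 always gives a match. A click at box 2 gives a mismatch half of the time. It is the second click with probability $\epsilon(1-\epsilon)$ and the first with probability $\epsilon^2$. Hence
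\begin{equation}
\mathcal I=\epsilon(1-\epsilon)-4\epsilon^2=\epsilon-5\epsilon^2 ,
\end{equation}
and the test is essentially Hardy's. Now take $N/2$ such pairs with $\epsilon=2\mu/N$ and $\mu\le1/64$. A test on any one pair gives a violation of order $1/N$. Equation~\eqref{ineqq} gives $\mathcal I\ge\mu/2$ for the whole system, with the same bounded scores.

\section{Efficiency and Optimality}\label{sec:eff}

To reach a decision from finitely many rounds we use the test-factor method~\cite{zgk}. Given an error probability $\alpha$ and scores $s_1,\dots,s_n$, the verifier reports entanglement if
\begin{equation}\label{accept}
\prod_{t=1}^n\Big(1+\frac{s_t}{44}\Big)\ge\frac1\alpha .
\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{Take a Bell test of strength $\gamma>0$ on $\psi$, and $n\ge320\,\gamma^{-1}\ln(1/\alpha)$ rounds.}
\begin{enumerate}
\item[(i)] \emph{If the correlations in each round are local, conditioned on all earlier rounds, entanglement is reported with probability at most $\alpha$.}
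\item[(ii)] \emph{If the prescribed measurements are made on independent copies of any state $\rho$ with $\bra\psi\rho\ket\psi\ge1-\gamma/5000$, entanglement is reported with probability at least $1-\alpha$.}
\end{enumerate}

Results 1 and 2 together give $O(E^{-1}\ln(1/\alpha))$ copies and a tolerated infidelity proportional to $E$. Neither dependence on $E$ can be improved. The nearest product state $\pi$ has infidelity $E$ and must be rejected. Moreover, any measurement that distinguishes $\psi^{\otimes n}$ from $\pi^{\otimes n}$ with both errors at most $\alpha$ requires $(1-E)^n\le4\alpha$, because fidelity cannot decrease under measurement. For $E\le1/2$ this gives $n\ge\ln(1/4\alpha)/2E$. For larger $E$ our number of copies is already constant at fixed $\alpha$. Table~\ref{tab} compares these guarantees with earlier ones.

\begin{table}[h]
\begin{tabular}{|l|l|l|c|c|}
\hline
Method & Devices & Pure targets & Copies & Tolerated error\\
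\hline
Ref.~\cite{liu} & untrusted, with extra Bell pairs & almost all & $\mathrm{poly}(N)$ & $1/\mathrm{poly}(N)$\\
Refs.~\cite{du,cls,caobai} & trusted & almost all & $O(1)$ & $\Omega(1)$\\
Ref.~\cite{gho} & trusted, with feed-forward & all & $O(N/E)$ & $E/2N$\\
This work & untrusted, with feed-forward & all & $O(1/E)$ & $\Omega(E)$\\
\hline
\end{tabular}
\caption{Guarantees for detecting the entanglement of $N$ qubits at fixed confidence. The earlier protocols also certify closeness to the target, which ours does not. Reference~\cite{baccari} gives no general guarantee.}
\label{tab}
\end{table}

Feed-forward cannot be dropped. Gupta, He and O'Donnell construct a pure state $\psi$ and a mixture $\sigma$ of product states with $\bra\psi\sigma\ket\psi\le2^{-\Omega(N)}$, such that $2^{\Omega(N)}$ copies are needed to tell them apart if each copy is measured in a product basis~\cite{gho}. For large $N$ this state has $E\ge1/3$. Otherwise its nearest product state would have fidelity above $2/3$ with $\psi$ and at most $1/3+o(1)$ with $\sigma$, and projecting on it would distinguish them. For this state, therefore, every level of the hierarchy of Ref.~\cite{baccari} needs exponentially many copies, as does any other analysis of nonadaptive projective measurements. Our test needs a constant number.

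The other resources are polynomial. As shown in Appendix~\ref{app:details}, $O(N^2/E)$ distinct settings per qubit suffice. For a matrix product state of bond dimension $D$ given in canonical form, the settings of a round can be computed with $O(N^2D^2)$ arithmetic operations.

\section{Applications}\label{sec:app}

\subsection*{Weakly excited states}

Consider
\begin{equation}
\ket\psi=\sqrt{1-\delta}\,\ket{0\cdots0}+\sqrt\delta\,\ket\xi,\qquad 0<\delta\le1/5,
\end{equation}
where $\xi$ is any state supported on strings with at least two ones. Then $E=\delta$. Indeed, a product state with weight $x$ on the nonzero strings has weight at most $x^2$ on those with two or more ones. Its overlap with $\psi$ is therefore at most $\sqrt{1-\delta}\,(1-x/2)+\sqrt\delta\,x\le\sqrt{1-\delta}$.

All these states are detected with $O(1/\delta)$ copies. If $\xi$ consists of one pair of excitations spread evenly over the system, each qubit has Schmidt weight at most $2\delta/N$. A two-party test on any one qubit then has strength only $O(\delta/N)$.

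\subsection*{GHZ and graph states}

If a qubit is maximally mixed, we label it 1 and rule (b) applies at once, with $\av s=2(\sqrt2-1)/3\approx0.28$. White noise gives $J=-1/2$. In general, then, the two-party violation survives a fraction of white noise up to
\begin{equation}\label{pmax}
p_{\max}=1-\big[1+4\epsilon(1-\epsilon)\big]^{-1/2}.
\end{equation}
For $\epsilon=1/2$ this is $1-1/\sqrt2\approx0.293$. Reference~\cite{baccari} reaches this value for GHZ states. Here it holds for every state with a maximally mixed qubit, which includes all entangled graph states.

\subsection*{$W$ state}

Structure in the target can give a much larger strength than Eq.~\eqref{gamma}. The $W$ state has Schmidt rank two across the cut after qubit $\lfloor N/2\rfloor$, with $\epsilon=\lfloor N/2\rfloor/N$. The first half can play the role of box 1, by means of a check that distinguishes the click vector from the silent one. Equation~\eqref{pmax} then gives $p_{\max}>0.29$ for $N=29$ and all larger $N$, compared with $0.065$ at $N=29$ in Ref.~\cite{baccari}. These last two examples are only illustrations: higher white-noise thresholds are known from tests tailored to GHZ and $W$ states~\cite{mermin}.

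\section{Discussion}\label{sec:disc}

Up to universal constants, detecting the entanglement of a pure multiqubit state with untrusted single-qubit detectors takes no more copies, and no better preparation, than detecting it with an ideal collective measurement.

The result has several limitations. The constants are not optimized, and the worst-case values are far from practical: for $\gamma=1/800$, Result 2 asks for about $2.6\times10^5\ln(1/\alpha)$ rounds and an infidelity of $2.5\times10^{-7}$. The tolerance refers to the global infidelity and not to a fixed error per qubit. Because of the feed-forward, the absence of communication must be ensured by isolating the boxes rather than by spacelike separation. Finally, as in Ref.~\cite{baccari}, the test excludes full separability and does not certify genuine multipartite entanglement.

It remains open whether the strength can also be made independent of the local dimension, and whether a similar accumulation of weak violations can yield efficient self-tests for all pure states.

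\appendix

\section{Details of the method}\label{app:details}

\subsection*{Checks and their computation}

We recall the construction of Ref.~\cite{walgate} in the form used here. Let $u$ and $v$ be orthogonal vectors, and let $T$ be the partial trace of $\ket u\bra v$ over all qubits but the first. Since $T$ is traceless, $T=(\vec a+i\vec b)\cdot\vec\sigma$ with real $\vec a,\vec b$. Measure the first qubit along an axis orthogonal to both. For either outcome $e$, the conditional vectors $\av{e|u}$ and $\av{e|v}$ have inner product $\bra eT\ket e=0$, so the step can be repeated. On the last qubit the two vectors are multiples of the two elements of an orthonormal basis, and the outcome in that basis gives the answer. The same argument works in higher dimension, since every traceless matrix has zero diagonal in some orthonormal basis~\cite{fillmore}.

For a matrix product state in right-canonical form, every vector that occurs in the test is represented by a boundary vector in $\mathbb C^D$ with the standard inner product. One step of Eq.~\eqref{chain} or of a check then costs $O(D^2)$ operations. A round involves at most $N$ decompositions of the form~\eqref{chain}, each of at most $N$ steps, and one check.

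\subsection*{Proof of Eq.~\eqref{muE}}

The upper bound follows from $|\av{0\cdots0|\phi}|^2=\prod_j(1-\epsilon_j)\ge1-\mu$.

For the lower bound, let $a$ be a state of qubit $j$ and $b$ a product state of the later qubits. Put $F=|\av{b|\phi_{j+1}}|^2$, so that $|\av{b|\chi_j}|^2\le1-F$. By the Cauchy--Schwarz inequality,
\[
|\av{a,b|\phi_j}|^2\le(1-\epsilon_j)F+\epsilon_j(1-F)\le\epsilon_j+(1-2\epsilon_j)\big[1-E(\phi_{j+1})\big].
\]
Maximizing over $a$ and $b$ gives
\begin{equation}\label{step}
1-2E(\phi_j)\le(1-2\epsilon_j)\big[1-2E(\phi_{j+1})\big].
\end{equation}
Iterating, we obtain $1-2E(\phi)\le\prod_j(1-2\epsilon_j)\le e^{-2\mu}$.

\subsection*{Proof of Result 1}

We use the following facts from Appendix~\ref{app:ineq}. Both subtests are Bell tests. Under the conditions of rules (a) and (b), both satisfy $\av{s^2}_\phi\le20\av s_\phi$. The mean score is at least $\mu(\phi)/6\ge E(\phi)/6$ under rule (a), and at least $1/800$ under rule (b).

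The procedure stops, because a single qubit has $\mu=0$. In a deterministic strategy the outcomes obtained under rule (c) are fixed, and so is the subtest that is finally run. Hence $\av s\le0$ for local correlations.

Now let the source emit $\psi$. Conditioned on the outcomes under rule (c), the remaining qubits are exactly in the state $\phi$ tracked by the verifier. If rule (a) applies at the start, then $\av s\ge E(\psi)/6$. The only other case to examine is that rule (a) is reached just after rule (c) has turned a state $\phi$ into a state $\phi'$.

Since rules (a) and (b) failed for $\phi$, we have $\mu(\phi_2)=\mu(\phi)-\epsilon_1>0.014625$. Equation~\eqref{muE} and the bound $(1-e^{-2x})/2\ge x-x^2$ give $E(\phi_2)>0.0144$. The trace distance between $\phi'$ and $\phi_2$ is $\sqrt{\epsilon_1}<0.032$. By the triangle inequality,
\[
\sqrt{E(\phi')}>0.12-0.032=0.088 ,
\]
so the conditional mean score is at least $0.088^2/6>1/800$. Averaging over the outcomes of rule (c) preserves all the conditions in Eq.~\eqref{strength}. This proves Result 1.

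\subsection*{Proof of Result 2}

Under the assumption of (i), the product in Eq.~\eqref{accept} is nonnegative and has mean at most 1. Markov's inequality gives the claim.

For (ii), put $g=\av s_\psi\ge\gamma$ and $h(s)=(1+s/44)^{-1}-1$. For $|s|\le4$ we have $h\le-s/44+1.1\,(s/44)^2$ and $|h|\le|s|/40\le1/10$. Equation~\eqref{strength} then gives
\[
\av h_\psi\le-g/88,\qquad\av{h^2}_\psi\le g/80 .
\]
Let $p$ and $p'$ be the ideal and actual distributions of the score, and let $H=\|\sqrt{p'}-\sqrt p\|_2$. By monotonicity of the fidelity, $H^2\le2(1-\bra\psi\rho\ket\psi)\le\gamma/2500$. We use only the weaker bound $H^2\le g/2000$. The Cauchy--Schwarz inequality gives
\[
\av h_\rho-\av h_\psi=\sum_sh\,(\sqrt{p'}-\sqrt p)^2+2\sum_sh\sqrt p\,(\sqrt{p'}-\sqrt p)\le\frac{H^2}{10}+2H\sqrt{\frac g{80}}\le\frac{g}{20000}+\frac g{200}.
\]
Hence $\av h_\rho\le-\gamma/160$. The inverse of the product in Eq.~\eqref{accept} therefore has mean at most $e^{-n\gamma/160}\le\alpha^2$, and it exceeds $\alpha$ with probability at most $\alpha$. This proves Result 2.

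The slack in the bound on $H$ allows the settings to be rounded. Fix the verifier's random choices. A round is then equivalent to $N$ unitaries followed by a computational-basis readout, where the $j$th unitary rotates qubit $j$ conditioned on the earlier qubits. Replace each basis by one from a fixed set, so that each rotation changes by at most $\zeta=\sqrt\gamma/(500N)$ in operator norm. A set of $O(\zeta^{-2})=O(N^2/E)$ axes suffices for this. Then $H$ increases by at most $N\zeta$, to at most $0.022\sqrt\gamma$, and $H^2\le g/2000$ still holds. The local bound is unaffected, because a deterministic strategy for the rounded inputs defines one for the original inputs.

\section{Local bounds and quantum values}\label{app:ineq}

For the local bounds it is enough to consider deterministic strategies. In such a strategy every check has a fixed result, independent of the signs. Each box clicks for neither sign, for exactly one sign (\emph{one-sided}), or for both signs (\emph{two-sided}). When a click is checked, that of a one-sided box is always a match or always a mismatch. That of a two-sided box is a mismatch with probability $1/2$.

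\subsection*{The two-party test}

If box 1 is not two-sided, the first two terms of $J$ sum to at most zero. If it is two-sided, then $J\le1-2\cdot\frac12=0$. This proves Eq.~\eqref{CH}.

For the state $\phi$, the first two terms sum to $\epsilon\cos2\theta$. A click leaves the vector $\cos\theta\sqrt\epsilon\,\chi_1+y\sin\theta\sqrt{1-\epsilon}\,\phi_2$, so
\[
2P(\text{mismatch})=\big(\cos\theta\sqrt\epsilon-\sin\theta\sqrt{1-\epsilon}\big)^2 .
\]
Thus $J=\sqrt{\epsilon(1-\epsilon)}\sin2\theta-\sin^2\theta$, which gives Eq.~\eqref{CHq}. This function of $\epsilon$ is increasing and concave on $[0,1/2]$. In particular $J\ge(\sqrt2-1)\epsilon\ge2\epsilon/5$, and $\av s=4J/3>1/800$ for $\epsilon\ge10^{-3}$. Finally, since $2P(\text{mismatch})\le\epsilon-J$,
\[
\av{s^2}=\tfrac{16}3\big[\epsilon+2P(\text{mismatch})\big]\le\tfrac{16}3(2\epsilon-J)\le\tfrac{64}3J=16\av s .
\]

\subsection*{Local bound of the two-click test}

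Ignore the boxes that never click. Let $k$ be the number of one-sided boxes before the first two-sided box, or their total number if there is no two-sided box. The $t$th of them gives the first click with probability $2^{-t}$ and the second with probability $(t-1)2^{-t}$. Its contribution to $\mathcal I$ is at most
\[
c_t=2^{-t}\max\{1-t,\ 3t-11\},
\]
where the two entries correspond to a match and a mismatch. We have $c_1=0$, $c_2=-1/4$, and $c_t=2^{-t}(3t-11)$ for $t\ge3$. By induction, $\sum_{t\le k}c_t$ equals $0$ for $k\le1$ and $2^{-k}(5-3k)<0$ for $k\ge2$. This settles the case with no two-sided box.

Otherwise, the first two-sided box gives the first click with probability $2^{-k}$ and the second with probability $k2^{-k}$. It contributes $(k-4)2^{-k}$. Later boxes never give the first click, and they give the second with total probability at most $2^{-k}$. They contribute at most $3\cdot2^{-k}$. Altogether, $\mathcal I\le-1$ for $k=0$, $\mathcal I\le0$ for $k=1$, and $\mathcal I\le2^{-k}(4-2k)\le0$ for $k\ge2$. This proves Eq.~\eqref{ineq}.

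\subsection*{Quantum value of the two-click test}

Assume $\mu\le1/64$. Averaged over the sign, silence and a click at box $j$ are described by the diagonal operators
\[
D_j=(1-\epsilon_j)\proj0+\epsilon_j\proj1,\qquad C_j=\id-D_j .
\]
A click followed by a mismatch is described by
\[
M_j=\frac12\sum_{y}\proj{\kappa_j^y}\otimes\frac{\id-yS_j}2=\frac{C_j\otimes\id-K_j}2,\qquad K_j=\sqrt{\epsilon_j(1-\epsilon_j)}\,\sigma_x\otimes S_j .
\]
Equations~\eqref{check} and~\eqref{steer} give $\av{M_j}_{\phi_j}=0$.

Consider the test restricted to boxes $j,\dots,N$. The operators for at least one click, and for a mismatch at the first click, are
\[
Q_j=\id-D_j\otimes\cdots\otimes D_N,\qquad W_j=M_j+D_j\otimes W_{j+1}=\tfrac12(Q_j-B_j),
\]
where $B_j=\sum_{l\ge j}D_j\otimes\cdots\otimes D_{l-1}\otimes K_l$. Operators with index $N+1$ are zero. Giving the first click weight $3$ for a mismatch and $-1$ for a match yields the operator
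\[
G_j=4W_j-Q_j=Q_j-2B_j .
\]
The Bell operator of the restricted test therefore satisfies
\begin{equation}\label{rec}
\hat{\mathcal I}_j=D_j\otimes\hat{\mathcal I}_{j+1}+C_j\otimes G_{j+1}-8M_j .
\end{equation}
It also satisfies $\hat{\mathcal I}_j\ge-9\,\id$, by the form of Eq.~\eqref{ineq}.

Fix $j<N$. Write $\epsilon=\epsilon_j$ and $m=\sum_{l>j}\epsilon_l$, and let $\ket{\mathbf 0}$ be the all-zero state of qubits $j+1,\dots,N$. We have $|\av{\mathbf0|\phi_{j+1}}|^2\ge1-m$, and hence $|\av{\mathbf0|\chi_j}|^2\le m$. Inspecting the diagonal entries gives
\[
(1-m)\proj{\mathbf0}\le\id-Q_{j+1}\le\proj{\mathbf0}+m\,\id .
\]
It follows that
\begin{equation}\label{Q}
\av{Q_{j+1}}_{\phi_{j+1}}\le2m,\qquad\av{Q_{j+1}}_{\chi_j}\ge1-2m .
\end{equation}

Next we bound $B_{j+1}$. In an arbitrary state, let $u_l$ and $v_l$ be the expectation values of $D_{j+1}\otimes\cdots\otimes D_{l-1}\otimes\proj0$ and $D_{j+1}\otimes\cdots\otimes D_{l-1}\otimes\proj1$. Then $u_l\le1$. Also $\sum_l(1-\epsilon_l)v_l\le1$, since $(1-\epsilon_l)v_l$ is at most the probability that the first click occurs at $l$. Using $\|S_l\|=1$ and applying the Cauchy--Schwarz inequality twice,
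\begin{equation}\label{B}
|\av{B_{j+1}}|\le2\sum_{l>j}\sqrt{\epsilon_l(1-\epsilon_l)u_lv_l}\le2\sqrt m .
\end{equation}
Since $G_{j+1}\ge-Q_{j+1}$, Eqs.~\eqref{Q} and~\eqref{B} imply
\[
\av{G_{j+1}}_{\phi_{j+1}}+\av{G_{j+1}}_{\chi_j}\ge1-4m-4\sqrt m .
\]

Let $I_j$ be the expectation value of $\hat{\mathcal I}_j$ in $\phi_j$. Equation~\eqref{rec} gives
\begin{align*}
I_j&=(1-\epsilon)^2I_{j+1}+\epsilon^2\av{\hat{\mathcal I}_{j+1}}_{\chi_j}+\epsilon(1-\epsilon)\big[\av{G_{j+1}}_{\phi_{j+1}}+\av{G_{j+1}}_{\chi_j}\big]\\
&\ge(1-\epsilon)^2I_{j+1}+\epsilon\,(1-4m-4\sqrt m)-10\epsilon^2 .
\end{align*}
Define $f(x)=x-\frac83x^{3/2}-10x^2$, which satisfies $x/2\le f(x)\le x$ on $[0,1/64]$. We have $I_N=0=f(0)$. If $I_{j+1}\ge f(m)$, then
\[
I_j\ge f(m)+\epsilon-4\epsilon\sqrt m-6\epsilon m-10\epsilon^2\ge f(m+\epsilon),
\]
where the last step uses $(m+\epsilon)^{3/2}-m^{3/2}\ge\frac32\epsilon\sqrt m$. By induction $\mathcal I_\phi=I_1\ge f(\mu)\ge\mu/2$, which is Eq.~\eqref{ineqq}. Hence $\av s\ge\mu/6$.

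It remains to bound the second moment. The recursion for $W_j$ gives $\av{W_j}_{\phi_j}\le\av{W_{j+1}}_{\phi_{j+1}}+\epsilon_j^2$, so $P_1^{\ne}\le\mu^2$. By the form of $D_j$, probing all the boxes is equivalent to measuring a bit string in the basis $\ket0,\ket1$ and flipping each bit independently with probability $\epsilon_j$. Two clicks require a nonzero string or two flips, so $P_2^{=}+P_2^{\ne}\le\mu+\mu^2/2$. Therefore
\[
\av{s^2}\le3\big(P_2^{=}+P_2^{\ne}\big)+\tfrac{32}3P_1^{\ne}\le3\mu+13\mu^2\le20\av s .
\]

\section{Higher local dimensions}\label{app:qudit}

Let every site have dimension $d\ge3$, and put $q=d-1$. Equation~\eqref{chain} becomes
\[
\ket{\phi_j}=\sqrt{1-\epsilon_j}\,\ket0\ket{\phi_{j+1}}+\sum_{k=1}^q\sqrt{\lambda_{jk}}\,\ket k\ket{\chi_{jk}},\qquad\sum_k\lambda_{jk}=\epsilon_j ,
\]
with the Schmidt weights in decreasing order. Equation~\eqref{muE} still holds. Its lower bound is trivial if $E\ge1/2$. If $E(\phi_j)<1/2$, then $\epsilon_j\le E(\phi_j)<1/2$, so Eq.~\eqref{step} holds as before. It implies $E(\phi_{j+1})<1/2$, and can be iterated.

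Set
\[
\Lambda=2\ln(400q),\qquad R=2q\Lambda+2q^2,\qquad\mu_0=1/(100qR).
\]
We use the thresholds $\mu_0$ in rule (a) and $\mu_0/16$ in rule (b), and the Fourier basis in rule (c). When rule (c) applies, Eq.~\eqref{muE} gives $E(\phi_2)\ge9\mu_0/16$. Each outcome leaves a state at trace distance $\sqrt{\epsilon_1}<\sqrt{\mu_0}/4$ from $\phi_2$, which therefore has $E\ge\mu_0/4$.

Below we give two subtests with $|s|\le\mathrm{poly}(d)$ and $\av{s^2}\le\mathrm{poly}(d)\av s$. Their means are at least $1/\mathrm{poly}(d)$ under rule (b) and $\mu/8q$ under rule (a). In each, the type of round is drawn uniformly, and the score is the coefficient of the observed event divided by the probability of that type. After dividing all scores by a suitable polynomial in $d$, the proof of Result 1 gives strength $E/\mathrm{poly}(d)$.

\subsection*{The two-party test}

Run the qubit test on levels $0$ and $1$ of box 1, with the angle appropriate to the state projected on those levels. The further outcomes $\ket k$, $k\ge2$, count as neither a click nor silence. The target gives $J\ge2\lambda_{11}/5\ge2\epsilon_1/5q$.

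Add a third type of round. The verifier draws a sign $y'$ and a level $k\ge2$ uniformly. The other boxes distinguish $\chi_{1k}$ from the state left by a click under $y'$, which is orthogonal to it. An \emph{error} occurs if they find the click state and box 1 outputs $k$, or if they find $\chi_{1k}$ and box 1 clicks with $y=y'$. The target never gives an error.

A deterministic strategy can have $J>0$ only if box 1 clicks for one sign and outputs some $k\ge2$ for the other. Then $J\le1/2$, and an error has probability at least $1/4q$. Hence $J-2qP(\text{error})\le0$ is a Bell inequality with the required properties.

\subsection*{The two-click test}

A probed box $j$ receives a uniformly random pair $(k,y)$, with $1\le k\le q$. Its basis contains $\ket\kappa=\cos\theta\ket k+y\sin\theta\ket0$, where $\tan\theta=\sqrt{\lambda_{jk}/(1-\epsilon_j)}$, so that $\sin^2\theta\le\epsilon_j$. The orthogonal vector in the same plane is the silent outcome. The remaining basis vectors are $\ket{k'}$ with $k'\ne0,k$. Every outcome other than silence is a click.

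After the outcome $\kappa$, the check $S_{jk}$ distinguishes $\chi_{jk}\pm\phi_{j+1}$, and a mismatch is a result different from $y$. After an outcome $k'$, the verifier draws $k''\ne0,k'$ uniformly. The check then distinguishes $\chi_{jk'}$ from $\chi_{jk''}$ and depends only on $j$ and the unordered pair. A mismatch is the result $k''$. For $j=N$ each check returns a fixed one of its two answers. With $P_1$ the probability of at least one click, the inequality is
\begin{equation}\label{ineqd}
P_2^{\ne}-RP_1^{\ne}-\frac{P_1}{100q}\le0 .
\end{equation}

\emph{Local bound.} In a deterministic strategy, let box $j$ click with probability $c_j$, a multiple of $1/2q$. Let $w_j$ be the probability that it clicks and its check gives a mismatch.

We claim that $c_j=1$ implies $w_j\ge1/2q^2$. Any single combination of input and check has at least this probability, so it suffices to find one mismatch. Suppose there is none. For each $k$, the inputs $(k,\pm1)$ cannot both give $\kappa$, so one of them gives an outcome $k'\ne k$. Applying this to $k'$, some input gives an outcome $k''\ne k'$. The check for the pair $\{k',k''\}$ has a fixed result, which is a mismatch for one of these two outcomes. This proves the claim.

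Put $A_j=\prod_{l<j}(1-c_l)$ and $z_j=\sum_{l<j}c_l$, so that $P_1^{\ne}=\sum_jA_jw_j$. Let $j_*$ be the first box with $c_j=1$, or $N$ if there is none. We split $P_2^{\ne}$ according to the position $j$ of the second click.
\begin{enumerate}
\item[(i)] For $j\le j_*$, the probability of exactly one earlier click is $A_j\sum_{l<j}c_l/(1-c_l)\le2qz_jA_j$. Such positions with $z_j\le\Lambda$ contribute at most $2q\Lambda P_1^{\ne}$.
\item[(ii)] Positions $j>j_*$, if there are any, contribute at most $A_{j_*}\le2q^2P_1^{\ne}$.
\item[(iii)] Suppose some position has $z_j>\Lambda$, and let $j_0$ be the first. A second click at or after $j_0$ requires the number $X$ of clicks before $j_0$ to be at most one. This has probability at most $2\av{2^{-X}}\le2e^{-\Lambda/2}=1/200q$. Since $P_1\ge1-e^{-\Lambda}\ge1/2$ in this case, the contribution is at most $P_1/100q$.
\end{enumerate}
Adding the three bounds proves Eq.~\eqref{ineqd}.

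\emph{Quantum value.} Assume $\mu\le\mu_0$, and define $D_j$, $C_j$, $M_j$ and $W_j$ by the same events as in Appendix~\ref{app:ineq}. The operator $D_j$ is diagonal, with $\bra0D_j\ket0\ge1-\epsilon_j$ and all other entries at most $\epsilon_j$. Again $\av{M_j}_{\phi_j}=0$. As before, it follows that $P_1\le2\mu$ and $P_1^{\ne}\le\mu^2$.

Keep only the outcomes $\kappa$ in $M_l$, and use $\proj\kappa\ge\frac12\cos^2\theta\proj k-\sin^2\theta\proj0$. The right-hand side does not depend on $y$, and the two projectors $(\id-yS_{lk})/2$ sum to the identity. Hence
\[
M_l\ge\frac{1-\epsilon_l}{4q}\big(\id-\proj0\big)_l-\frac{\epsilon_l}2\id,
\qquad
W_{j+1}\ge\frac{1-\mu}{4q}\big(\id-\proj{\mathbf0}\big)-\frac\mu2\id .
\]
The second bound follows from the first and from $(1-\epsilon_l)\proj0\le D_l\le\id$. Since $|\av{\mathbf0|\chi_{jk}}|^2\le\mu\le1/100q$, we obtain $\av{W_{j+1}}_{\chi_{jk}}\ge1/5q$. Therefore
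\[
P_2^{\ne}=\sum_j\av{D_1\otimes\cdots\otimes D_{j-1}\otimes C_j\otimes W_{j+1}}_\phi\ge(1-2\mu)\sum_{j,k}\frac{\lambda_{jk}}{5q}\ge\frac\mu{6q}.
\]
The left-hand side of Eq.~\eqref{ineqd} is thus at least $\mu/6q-3\mu/100q\ge\mu/8q$. The score is bounded by $2(R+1)$ and vanishes unless there is a click, so $\av{s^2}\le8(R+1)^2\mu$. This completes the proof.

\begin{thebibliography}{99}
\bibitem{brunner} N. Brunner, D. Cavalcanti, S. Pironio, V. Scarani, and S. Wehner, Rev. Mod. Phys. \textbf{86}, 419 (2014).
\bibitem{baccari} F. Baccari, D. Cavalcanti, P. Wittek, and A. Ac\'in, ``Efficient device-independent entanglement detection for multipartite systems,'' Phys. Rev. X \textbf{7}, 021042 (2017).
\bibitem{fadel} M. Fadel and J. Tura, Phys. Rev. Lett. \textbf{119}, 230402 (2017).
\bibitem{muller} G. M\"uller-Rigat, A. Aloy, M. Lewenstein, and I. Fr\'erot, PRX Quantum \textbf{2}, 030329 (2021).
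\bibitem{frerot} I. Fr\'erot and T. Roscilde, Phys. Rev. Lett. \textbf{126}, 140504 (2021).
\bibitem{graph} F. Baccari, R. Augusiak, I. \v{S}upi\'c, J. Tura, and A. Ac\'in, Phys. Rev. Lett. \textbf{124}, 020402 (2020).
\bibitem{ghz} S. Cao, X. Zhang, F. Shi, and Q. Zhao, ``Size-independent robustness in multipartite Bell self-testing,'' arXiv:2608.30851.
\bibitem{gisin} N. Gisin, Phys. Lett. A \textbf{154}, 201 (1991).
\bibitem{pr} S. Popescu and D. Rohrlich, Phys. Lett. A \textbf{166}, 293 (1992); M. Gachechiladze and O. G\"uhne, Phys. Lett. A \textbf{381}, 1281 (2017).
\bibitem{yu} S. Yu, Q. Chen, C. Zhang, C. H. Lai, and C. H. Oh, Phys. Rev. Lett. \textbf{109}, 120402 (2012).
\bibitem{zwerger} M. Zwerger, W. D\"ur, J.-D. Bancal, and P. Sekatski, Phys. Rev. Lett. \textbf{122}, 060502 (2019).
\bibitem{balanzo} M. Balanz\'o-Juand\'o, A. Coladangelo, R. Augusiak, A. Ac\'in, and I. \v{S}upi\'c, ``All pure multipartite entangled states of qubits can be self-tested up to complex conjugation,'' arXiv:2412.13266.
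\bibitem{han} Y. Han and X. Bu, ``Self-testing all pure entangled states in a standard Bell experiment,'' arXiv:2612.30464.
\bibitem{liu} J. Liu, E. X. Huber, Z. Du, X. Zhang, and X. Ma, ``Scalable self-testing of generic multipartite quantum states,'' arXiv:2605.15106.
\bibitem{du} Z. Du, J. Liu, E. X. Huber, Z.-W. Liu, and X. Ma, ``Certifying localizable quantum properties with constant sample complexity,'' arXiv:2509.17580.
\bibitem{cls} A. Coladangelo, J. Li, and J. Slote, ``Robust quantum state certification and uncertainty principles for total influence,'' arXiv:2607.27184.
\bibitem{caobai} Y. Cao and G. Bai, ``Sharp transitions of copy complexity in local certification of typical pure states,'' arXiv:2611.34742.
\bibitem{gho} M. Gupta, W. He, and R. O'Donnell, ``Few single-qubit measurements suffice to certify any quantum state,'' arXiv:2506.11355.
\bibitem{wei} T.-C. Wei and P. M. Goldbart, Phys. Rev. A \textbf{68}, 042307 (2003).
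\bibitem{walgate} J. Walgate, A. J. Short, L. Hardy, and V. Vedral, Phys. Rev. Lett. \textbf{85}, 4972 (2000).
\bibitem{ch} J. F. Clauser and M. A. Horne, Phys. Rev. D \textbf{10}, 526 (1974).
\bibitem{hardy} L. Hardy, Phys. Rev. Lett. \textbf{71}, 1665 (1993); P. H. Eberhard, Phys. Rev. A \textbf{47}, R747 (1993).
\bibitem{bw} K. Banaszek and K. W\'odkiewicz, Phys. Rev. Lett. \textbf{82}, 2009 (1999).
\bibitem{zgk} Y. Zhang, S. Glancy, and E. Knill, Phys. Rev. A \textbf{84}, 062118 (2011).
\bibitem{mermin} N. D. Mermin, Phys. Rev. Lett. \textbf{65}, 1838 (1990); A. Sen(De), U. Sen, M. Wie\'sniak, D. Kaszlikowski, and M. \.Zukowski, Phys. Rev. A \textbf{68}, 062306 (2003).
\bibitem{fillmore} P. A. Fillmore, Amer. Math. Monthly \textbf{76}, 167 (1969).
\end{thebibliography}

\end{document}
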